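\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Short proofs for the factor complexity and the closure properties\\ of Parry-automatic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massuir, Peltomäki, and Rigo proved that Parry-automatic sequences have factor complexity $\mathcal{O}(n)$, and that in one particular Parry numeration system they are closed neither under uniform substitutions nor under periodic deletion. We give simpler proofs. The complexity bound is a direct count, with no use of substitutions, Perron--Frobenius theory, or Pansiot's theorem. Both failures of closure follow from one short lemma, with no numerical computation, and they hold for every Parry number that is neither a Pisot nor a Salem number. We also include short proofs of the same authors' results on Bertrand systems and on multidimensional kernels.
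\end{abstract}

\section{Introduction}
A sequence is automatic when a finite automaton can compute its $n$th term from the digits of $n$. The notion depends on how integers are written. For integer bases, Cobham \cite{Cobham} showed that an automatic sequence has sublinear factor complexity, meaning $\mathcal{O}(n)$ factors of length $n$. He also showed that it stays automatic when a uniform substitution is applied to it or when its letters are deleted periodically. These closure properties extend to linear numeration systems whose characteristic polynomial is the minimal polynomial of a Pisot number, thanks to the logical characterization of Bruyère and Hansel \cite{BH}.

Massuir, Peltomäki, and Rigo \cite{MPR} examined what survives in Parry numeration systems. Their main results are the following.
\begin{enumerate}
\item[(A)] Every Parry-automatic sequence has sublinear factor complexity.
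\item[(B)] There is a Parry numeration system whose automatic sequences are closed neither under uniform substitutions nor under periodic deletion.
\end{enumerate}
We know of no proofs of these statements other than theirs, and our aim is to give simpler ones.

The proof of (A) in \cite{MPR} turns the automaton into a substitution, shows by Perron--Frobenius theory that this substitution is quasi-uniform, and then invokes Pansiot's theorem \cite{Pansiot}. We observe that Cobham's original block count (see also \cite[Thm.~10.3.1]{AS}) applies directly. The only extra ingredient is that two valid representations can always be joined by a fixed number of zeros. This also gives an explicit constant.

The proof of (B) in \cite{MPR} treats the two operations separately, in a system due to Frougny. For each operation it shows numerically that certain $\beta$-expansions are aperiodic, and then compares these expansions with representations of integers. The argument for deletion needs $21$ digits of the expansion of $1/2$, computed from $11$ decimals of $\beta$. We handle both operations with one lemma, and we compute no such digits because we are free to choose the period of the deletion. The test set $\{U_n\mid n\ge0\}$, the use of pumping and conjugation, and the growth comparison for large multipliers all come from \cite{MPR}. Conjugating a periodic expansion, and forcing a long run of zeros in it, are ideas of Schmidt \cite{Schmidt}; see \cite{CCK} for a short account and \cite{BMPV} for a related use of integer parts of powers of $\beta$.

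Our version of (B) covers all Parry numbers that are neither Pisot nor Salem. We do not recover the particular small parameters found in \cite{MPR} for Frougny's system (every length $t\ge4$ for substitutions, period $2$ for deletion), which are not part of statement (B).

Section~\ref{sec:basics} fixes the notation and lists the classical facts that we use. Statement (A) is proved in Section~\ref{sec:fac}, together with its failure for Bertrand systems, and (B) is proved in Section~\ref{sec:closure}. The independent Section~\ref{sec:multi} shortens the proof of the remaining result of \cite{MPR}, on kernels.

\section{Basics}\label{sec:basics}
\subsection{Background on Numeration Systems}
A \emph{numeration system} is an increasing sequence of integers $U=(U_n)_{n\ge0}$ with $U_0=1$ for which $C=\sup_n\lceil U_{n+1}/U_n\rceil$ is finite. Its digits form the alphabet $A=\{0,\dots,C-1\}$. We put $\val(w_{k-1}\cdots w_0)=\sum_i w_iU_i$ and write $\rep(n)$ for the greedy representation of $n$, with $\rep(0)=\varepsilon$. Let
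\[
  L=0^*\rep(\N).
\]
Thus a word is in $L$ exactly when, for each $k$, its suffix of length $k$ has value less than $U_k$. The words of length $k$ in $L$, taken in lexicographic order, have the values $0,1,\dots,U_k-1$. The system is a \emph{Bertrand system} if $w\in L\Leftrightarrow w0\in L$ for all words $w$.

Let $\beta>1$, and let $d_\beta(1)$ be the greedy expansion of $1$ in base $\beta$. If it is finite, say $a_1\cdots a_r$ with $a_r\ne0$, put $d^*_\beta(1)=(a_1\cdots a_{r-1}(a_r-1))^\omega$. Otherwise put $d^*_\beta(1)=d_\beta(1)$. Write $d^*_\beta(1)=b_1b_2\cdots$. Then $1=\sum_i b_i\beta^{-i}$, we have $b_1\ge1$, and infinitely many $b_i$ are nonzero. If this sequence is ultimately periodic, then $\beta$ is a \emph{Parry number}, and the associated \emph{Parry numeration system} $U_\beta$ is given by $U_n=b_1U_{n-1}+\dots+b_nU_0+1$.

We use two classical facts about $U=U_\beta$; see \cite{Bertrand}, \cite[Chap.~7]{Lothaire}, and \cite[Sect.~3]{CCS}.
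\begin{enumerate}
\item[(F1)] Let $d^*_\beta(1)=b_1\cdots b_r(b_{r+1}\cdots b_h)^\omega$. Then $L$ is accepted by the automaton $\A_\beta$ with states $0,\dots,h-1$, all final, and initial state $0$, in which the digits less than $b_j$ lead from $j-1$ to $0$ and the digit $b_j$ leads from $j-1$ to $j$ (to $r$ if $j=h$).
\item[(F2)] There is a constant $c>0$ such that $U_n\sim c\beta^n$.
\end{enumerate}
By (F1), the language $L$ is regular and closed under prefixes. Since the period of $d_\beta^*(1)$ has a nonzero digit and $b_1\ge1$, the word $0^h$ leads from every state of $\A_\beta$ to the state $0$. Hence
\begin{equation}\label{eq:glue}
  u0^hv\in L\quad\text{for all } u,v\in L.
\end{equation}

\subsection{Automatic Sequences}
A sequence $\x=(x_n)_{n\ge0}$ is \emph{$U$-automatic} if some complete deterministic finite automaton with output (DFAO), having a loop labeled $0$ on its initial state, outputs $x_{\val(w)}$ on each input $w\in L$. It is \emph{Parry-automatic} or \emph{Bertrand-automatic} if $U$ can be taken of the corresponding type. A set $X\subseteq\N$ is \emph{$U$-recognizable} if $\rep(X)$ is regular. When $L$ is regular, this is equivalent to the characteristic sequence of $X$ being $U$-automatic.

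\section{Factor Complexity}\label{sec:fac}
Let $p_\x(n)$ be the number of distinct factors of length $n$ in $\x$.

\begin{theorem}\label{thm:linear}
Every Parry-automatic sequence $\x$ has sublinear factor complexity. More precisely, if its DFAO has $q$ states and $\A_\beta$ has $h$ states, then $p_\x(n)\le (hq)^2C^{h+1}n$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Let $k\ge h$ be the least integer with $U_{k-h}\ge n$. Then $U_k\le C^hU_{k-h}\le C^{h+1}n$.

Group the integers according to the word $u\in\rep(\N)$ that remains when the last $k$ digits of their representation are removed, padding with leading zeros if necessary. This cuts $\x$ into consecutive blocks. The block of $u$ lists the letters $x_{\val(uv)}$, where $v$ runs in lexicographic order through the words of length $k$ with $uv\in L$.

The state reached by $u$ in $\A_\beta$ determines these words $v$, and the state reached by $u$ in the DFAO determines the corresponding letters. So there are at most $hq$ different blocks. Each block has length at most $U_k$, because $v\in L$. It has length at least $U_{k-h}\ge n$, because by \eqref{eq:glue} we may take $v=0^hv'$ for any $v'\in L$ of length $k-h$.

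A factor of length $n$ is therefore determined by the block in which it starts, its starting position in that block, and the next block. Thus $p_\x(n)\le(hq)^2U_k$.
\end{proof}

In a Bertrand system, \eqref{eq:glue} can fail, and so can the theorem. The next example is the one of \cite{MPR}, with a direct count in place of Pansiot's theorem.

\begin{theorem}
Some Bertrand-automatic sequence $\x$ satisfies $p_\x(n)\ge\binom{\lfloor n/2\rfloor}{2}$ for all $n$.
\end{theorem}

\begin{proof}
Let $U_0=1$ and $U_{j+1}=3U_j+1$. The greedy condition says that only zeros may follow a digit $3$. So $L=\{0,1,2\}^*(\{\varepsilon\}\cup30^*)$, and $U$ is a Bertrand system. Let $x_n=1$ if $\rep(n)$ contains a $3$, and $x_n=0$ otherwise. This sequence is $U$-automatic.

The $j+1$ largest words of length $j$ in $L$ are, in decreasing order, $30^{j-1},230^{j-2},\dots,2^{j-1}3,2^j$. Hence $01^j0$ occurs in $\x$, ending at position $U_j$. At least $j$ letters precede this occurrence, since $U_j\ge2j+1$. For $n/2\le j\le n-2$ and $0\le i\le n-2-j$, take the factor of length $n$ that starts $i$ letters before the occurrence. It has fewer than $j$ letters outside the occurrence, so its unique longest run of $1$'s reveals both $i$ and $j$. There are $\binom{\lfloor n/2\rfloor}{2}$ such pairs $(i,j)$.
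\end{proof}

\section{Closure Properties}\label{sec:closure}
A substitution is \emph{uniform} if the images of all letters have the same length. \emph{Periodic deletion} replaces $(x_n)_{n\ge0}$ by $(x_{tn})_{n\ge0}$ for a fixed integer $t\ge2$.

\begin{theorem}\label{thm:closure}
Let $\beta$ be a Parry number with a Galois conjugate $\gamma$ such that $1<\abs{\gamma}<\beta$, and let $U=U_\beta$.
\begin{enumerate}
\item[(i)] For every large enough $t$, the uniform substitution $0\mapsto0^t$, $1\mapsto10^{t-1}$ maps some $U$-automatic sequence to a sequence that is not $U$-automatic.
\item[(ii)] For every large enough $k$ and $t=\lfloor\beta^k\rfloor$, there is a $U$-automatic sequence $(x_n)_{n\ge0}$ such that $(x_{tn})_{n\ge0}$ is not $U$-automatic.
\end{enumerate}
\end{theorem}

To deduce statement (B), we only need one such number $\beta$. Frougny's number, used in \cite{MPR}, will do.

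\begin{example}
The polynomial $X^4-3X^3-2X^2-3$ is irreducible, because it is irreducible modulo $2$. It changes sign on $[3,4]$ and on $[-2,-1]$, so it has roots $\beta\in(3,4)$ and $\gamma\in(-2,-1)$. The greedy expansion of $1$ has the successive remainders $\beta-3$, $3/\beta^2$, $3/\beta$, $0$. So $d_\beta(1)=3203$, and $\beta$ is a Parry number.
\end{example}

Both parts of the theorem rest on the following lemma, in which $\beta$, $\gamma$, and $U$ are as in the theorem.

\begin{lemma}\label{lem:key}
Let $\alpha\in\Q$ and $m\in\Z$ satisfy $\beta^m<\alpha<\beta^{m+1}$, and let $a_n\in\N$ satisfy $a_n\sim\alpha U_n$. If $\{a_n\mid n\ge0\}$ is $U$-recognizable, then there are digits $d_0,d_1,\ldots\in A$ with $d_0\ne0$ such that
\begin{equation}\label{eq:key}
  \frac{\alpha}{z^m}=\sum_{i\ge0}\frac{d_i}{z^i}\qquad\text{for both } z=\beta \text{ and } z=\gamma.
\end{equation}
\end{lemma}

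\begin{proof}
By (F2), for large $n$ we have $U_{n+m}<a_n<U_{n+m+1}$, so $\rep(a_n)$ has length $n+m+1$. The pumping lemma gives words $u$, $v\ne\varepsilon$, $w$ and indices $n_j\to\infty$ with $uv^jw=\rep(a_{n_j})$ for all $j$. Put $d_0d_1\cdots=uv^\omega$. Then $d_0\ne0$.

Let $j$ be large and $N=n_j+m$. The quotient $a_{n_j}/U_N$ is the sum of the digits of $uv^jw$ with weights $U_{N-i}/U_N$, for $i=0,\dots,N$. As $j\to\infty$, the $i$th digit is eventually $d_i$. By (F2), its weight tends to $\beta^{-i}$ and is $\mathcal{O}(\beta^{-i})$ uniformly in $i$ and $N$, while the quotient tends to $\alpha/\beta^m$. Dominated convergence gives \eqref{eq:key} for $z=\beta$.

Since $(d_i)$ is ultimately periodic, the difference of the two sides of \eqref{eq:key} equals $P(z)/(z^e(z^{\abs{v}}-1))$ on $\abs{z}>1$, for some $P\in\Q[X]$ and $e\ge0$. As $P(\beta)=0$, also $P(\gamma)=0$.
\end{proof}

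\begin{proof}[Proof of Theorem~\ref{thm:closure}]
No power $\beta^m$ with $m\ge1$ is rational, since it would then equal its conjugate $\gamma^m$. Put $K=\sum_{i\ge0}C\abs{\gamma}^{-i}$.

(i) The set $\{U_n\mid n\ge0\}$ is represented by $10^*$, so its characteristic sequence is $U$-automatic. The substitution maps it to the characteristic sequence of $\{tU_n\mid n\ge0\}$. Suppose that this set is $U$-recognizable, and choose $m$ with $\beta^m<t<\beta^{m+1}$. The lemma, with $\alpha=t$ and $z=\gamma$, gives
\[
  \beta^m<t\le K\abs{\gamma}^m.
\]
As $\abs{\gamma}<\beta$, this bounds $m$, and hence $t$.

(ii) Let $\x$ be the characteristic sequence of $\{U_n+r\mid n\ge0,\ 0\le r<t\}$. Up to finitely many words, this set is represented by $\bigcup_{r<t}10^*\rep(r)$, so $\x$ is $U$-automatic. The sequence $(x_{tn})_{n\ge0}$ is the characteristic sequence of $\{\lceil U_n/t\rceil\mid n\ge0\}$. Suppose that this set is $U$-recognizable.

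Fix $g\ge1$ with $K\abs{\gamma}^{-g}\le1/2$. As $k\to\infty$, we have $\beta^k/t\to1$, and so $\gamma^k/t\to0$. Thus for large $k$,
\[
  1<\beta^k/t<\min(\beta,\,1+\beta^{-g})\qquad\text{and}\qquad\abs{\gamma^k/t}<1/2.
\]
The lemma, with $\alpha=1/t$ and $m=-k$, gives
\[
  \beta^k/t=\sum_{i\ge0}d_i\beta^{-i}\qquad\text{and}\qquad\gamma^k/t=\sum_{i\ge0}d_i\gamma^{-i}.
\]
Since $d_0\neq0$, the first equality forces $d_0=1$ and $d_1=\dots=d_g=0$. The second then yields $\abs{\gamma^k/t}\ge1-K\abs{\gamma}^{-g}\ge1/2$, a contradiction.
\end{proof}

\begin{remark}
The theorem applies to every Parry number $\beta$ that is neither Pisot nor Salem. Such a number is an algebraic integer with a conjugate $\gamma\ne\beta$ of modulus greater than $1$, and it is well known that $\abs{\gamma}<\beta$. Indeed, conjugating $1=\sum_ib_i\beta^{-i}$ as in the lemma gives $1=\sum_ib_i\gamma^{-i}$. If $\abs{\gamma}\ge\beta$, then comparing real parts term by term and using $b_1\ge1$ gives $\gamma=\beta$.
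\end{remark}

\section{Multidimensional Sequences}\label{sec:multi}
As in \cite{MPR}, we write out the case of dimension two; the proof is the same in any dimension. An array $\x=(x_{m,n})_{m,n\ge0}$ is \emph{$U$-automatic} if a complete DFAO over $A\times A$, with a loop labeled $(0,0)$ on its initial state, outputs $x_{\val(u),\val(v)}$ on $(u,v)$ whenever $u,v\in L$ have the same length. For $s\in A^*$, let $i(s,0)<i(s,1)<\cdots$ list the set $\val(L\cap A^*s)$, which may be finite or empty. The \emph{$U$-kernel} of $\x$ is the set of the arrays $\x^{s,t}=(x_{i(s,m),i(t,n)})_{m,n}$ with $\abs{s}=\abs{t}$.

The proof below uses the same quotients of $L$ as \cite{MPR}, but it avoids constructing and verifying an automaton.

\begin{theorem}
If $L$ is regular, then $\x$ is $U$-automatic if and only if its $U$-kernel is finite.
\end{theorem}

\begin{proof}
For words $u,v$ of equal length, let $F(u,v)=x_{\val(u),\val(v)}$ if $u,v\in L$, and let $F(u,v)$ be a new symbol otherwise. Since $L$ is regular and $F(0u,0v)=F(u,v)$, the array $\x$ is $U$-automatic exactly when all fibers of $F$ are regular. By the Myhill--Nerode theorem for right quotients, this holds exactly when there are finitely many functions $F_{s,t}\colon(u,v)\mapsto F(us,vt)$ with $\abs{s}=\abs{t}$.

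Let $L_s=\{u\mid us\in L\}$. Order the words of $L_s$ that do not begin with $0$ by length and then lexicographically. If $u\in L_s$, stripped of its leading zeros, has rank $m\ge0$ in this order, then $\val(us)=i(s,m)$. This rank depends only on $u$ and $L_s$. As any two words can be padded to the same length, it follows that $F_{s,t}$ and $\x^{s,t}$ determine each other once $L_s$ and $L_t$ are given. There are finitely many languages $L_s$. So the functions $F_{s,t}$ are finite in number if and only if the arrays $\x^{s,t}$ are.
\end{proof}

\end{document}
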